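\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb}

\newcommand{\mysection}[1]{\section{#1}\setcounter{equation}{0}}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}[section]
\newtheorem{example}{Example}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\newcommand\bR{\mathbb{R}}
\newcommand\frB{\mathfrak{B}}
\newcommand\cA{\mathcal{A}}
\newcommand\cD{\mathcal{D}}
\newcommand\cE{\mathcal{E}}
\newcommand\cS{\mathcal{S}}
\newcommand\sB{\mathsf{B}}
\newcommand\sE{\mathsf{E}}
\newcommand\sI{\mathsf{I}}
\newcommand\sR{\mathsf{R}}
\newcommand\eps{\varepsilon}
\newcommand\la{\lambda}
\newcommand\pl{\partial_{\lambda}}

\begin{document}

\title[Optimal order of accelerated schemes]
{The optimal order of accelerated finite difference schemes
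for degenerate parabolic equations in the whole space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{65M15, 65B05, 35K65}
\keywords{Cauchy problem, degenerate equations, finite differences,
Richardson's method, Fisher information}

\begin{abstract}
We find the exact order of accuracy, in the supremum norm, that
Richardson's method guarantees for monotone finite difference
approximations in space of possibly degenerate parabolic equations
with data of smoothness $m$. The order is $m/2$ in general and $m$
for central schemes.
\end{abstract}

\maketitle

\mysection{Introduction}

This article deals with monotone finite difference approximations
$u_h$, in the space variable, of linear second order parabolic
equations in $\bR^d$ which are allowed to degenerate. We ask how much
accuracy in the supremum norm can be extracted from these
approximations if the coefficients, the free term and the initial
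condition have $m$ bounded derivatives in $x$.

Gy\"ongy and Krylov \cite{GK3} proved that $u_h$ has an expansion in
the mesh-size,
\begin{equation}\label{intro}
u_h=\sum_{j=0}^kh^ju^{(j)}+O(h^{k+1}),
\end{equation}
where $u^{(0)}$ is the true solution, provided that $m\geq3k+3$.
They need $m\geq2k+3$ if the second order part of the scheme is
symmetric, and $m\geq2k+2$ if the scheme is central and $k$ is odd.
Richardson's method \cite{R} then gives linear combinations of
$u_h,u_{h/2},\dots$ with error $O(h^{k+1})$. Before that, Dong and
Krylov \cite{DK} had obtained the rates $h^{1/2}$, $h$, and $h^2$ for
schemes with symmetric second order differences, the last rate under
the assumption of four derivatives. Later work widened the class of
problems. Gy\"ongy \cite{G} treats stochastic equations and
nonmonotone schemes with data in $W^m_2$, where $m>2k+3+d/2$, or
$m>2k+2+d/2$ in the central case. Gerencs\'er and Gy\"ongy \cite{GG}
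use $L_p$-estimates to reach the condition $m>2k+3$. In all these
expansions each power of $h$ costs at least two derivatives.

We show that \eqref{intro} holds for all schemes of \cite{GK3},
symmetric or not, if
$$
m\geq2k+2,
$$
and that this condition is necessary. For central schemes each power
of $h$ costs only \emph{one} derivative, however the equation
degenerates: \eqref{intro} holds if $m>k+1$ and in general fails if
$m<k+1$. The sufficiency comes from Theorem \ref{thm expansion}, in
which $m$ is any positive real number and the cost of a power of $h$
is a number $\gamma\in[1,2]$ measuring the size of the drift against
the diffusion.

Our result on acceleration is Theorem \ref{thm acceleration}. It gives
the rate $h^{m/\gamma}$ for all $m$ and $\gamma$, with no loss at
integer values. By Theorem \ref{thm optimal} the exponent cannot be
increased. One point is left open. If $\gamma<2$ and $m/\gamma$ is an
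integer, our bound for the remainder in the expansion may contain the
factor $|\log h|$, and we do not know whether it is needed. In the
accelerated scheme this factor is removed by using one more grid.
Elliptic equations and approximations of derivatives, also studied in
\cite{GK3}, are not considered here.

For the heat equation and the transport equation the orders $m$ and
$m/2$ are familiar from the theory of difference schemes in Besov
spaces, see \cite{PT} and \cite{BTW}, and we take from that theory
the idea of splitting the data dyadically. The main work is to
estimate one dyadic piece when there is no smoothing estimate to rely
on. The leading terms of the truncation error have the form
$q_\la\pl^3G$, where $q_\la$ is the diffusion coefficient in the
direction $\la$. We estimate their effect by the energy method, using
as a weight $\rho$ the mollified law of the underlying diffusion
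process. Two integrations by parts move $\pl^2$ onto $\rho$, and
$q_\la|\pl^2\rho|^2/\rho$ is controlled by the decay of the Fisher
information of $\rho$. The computation of this decay is classical for
the heat flow, see \cite{McK} and \cite{BE}. Our treatment of
commutators goes back to Bernstein's method as used in \cite{Ol} for
degenerate equations and in \cite{GK1} and \cite{GK2} for difference
schemes.

The results are stated in Section \ref{sec results}. The weights are
studied in Section \ref{sec weights} and applied in Section
\ref{sec scale}. The main theorems are proved in Sections
\ref{sec proof} and \ref{sec optimal}.

\mysection{Formulation of the main results}\label{sec results}

Let $h_0,T\in(0,\infty)$, $H_T=[0,T]\times\bR^d$, and let $\Lambda$ be
a finite subset of $\bR^d\setminus\{0\}$. We are given real-valued
Borel functions $q_\la,p_\la$ ($\la\in\Lambda$), $c,f$ on $H_T$ and
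$g$ on $\bR^d$. Sums in $\la$ are taken over $\Lambda$, and
$D^j\varphi$ stands for the collection of the derivatives of $\varphi$
in $x$ of order $j$. Put
$$
\pl=\sum_i\la_iD_i,\qquad
\delta_{h,\la}\varphi(x)=\frac{\varphi(x+h\la)-\varphi(x)}h,
\qquad\delta_{0,\la}=\pl,
$$
$$
L_h=\sum_\la(h^{-1}q_\la+p_\la)\delta_{h,\la}-c\quad(h>0),\qquad
L_0=\sum_\la(\tfrac12q_\la\pl^2+p_\la\pl)-c.
$$
We study the equation
\begin{equation}\label{equation}
u_h(t,x)=g(x)+\int_0^t(L_hu_h+f)(\tau,x)\,d\tau,
\qquad(t,x)\in H_T.
\end{equation}
For $h\in(0,h_0]$ this is the scheme of \cite{GK3}, and for $h=0$ it
is the Cauchy problem being approximated.

Let $m=n+\theta$, where $n\geq0$ is an integer and $\theta\in(0,1]$.
We write $\varphi\in\frB^m$ if $\varphi$ is a Borel function on $H_T$
with finite norm
$$
\|\varphi\|_m=\sum_{j\leq n}\sup_{H_T}|D^j\varphi|
+\sup_{t,\,x\ne y}
\frac{|D^n\varphi(t,x)-D^n\varphi(t,y)|}{|x-y|^\theta}.
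$$
For integer $m$ this means, as in \cite{GK3}, that the generalized
derivatives in $x$ up to order $m$ are bounded.

Fix real numbers $m>0$, $K\geq1$, and $\gamma\in[1,2]$.

\begin{assumption}\label{as smooth}
We have $f,g\in\frB^m$. The functions $q_\la,p_\la,c$ belong to
$\frB^{m\vee2}$ and their norms in this space do not exceed $K$.
\end{assumption}

\begin{assumption}\label{as monotone}
On $H_T$ we have $\sum_\la\la q_\la=0$, and $q_\la\geq0$,
$q_\la+h_0p_\la\geq0$ for all $\la\in\Lambda$.
\end{assumption}

\begin{assumption}\label{as drift}
On $H_T$ we have $|p_\la|\leq Kq_\la^{1-\gamma/2}$ for all
$\la\in\Lambda$, where $0^0:=1$.
\end{assumption}

\begin{remark}\label{rem central}
Assumption \ref{as monotone} consists of the consistency and
monotonicity conditions of \cite{GK3}. For $\gamma=2$ Assumption
\ref{as drift} imposes no further restriction. We call the scheme
symmetric if
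\smallskip

(S) $\Lambda=-\Lambda$ and $q_{-\la}=q_\la$ for all $\la\in\Lambda$,
\smallskip

\noindent and central if
\smallskip

(C) condition (S) holds and $p_{-\la}=-p_\la$ for all $\la\in\Lambda$.
\smallskip

\noindent For a central scheme Assumption \ref{as monotone} gives
$|p_\la|\leq q_\la/h_0$. Hence Assumption \ref{as drift} holds
automatically with $\gamma=1$, after increasing $K$.
\end{remark}

\begin{remark}\label{rem solvability}
For $h>0$ the operator $L_h$ is bounded, so \eqref{equation} has a
unique bounded solution, which is as smooth in $x$ as the coefficients
and the data. For $h=0$ we use Theorem 2.1 of \cite{GK3}: if
$q_\la\geq0$ and $q_\la,p_\la,c,f,g\in\frB^n$ for an integer $n\geq2$,
then \eqref{equation}, understood in the sense of generalized
functions, has a unique continuous solution in $\frB^2$, and this
solution is in $\frB^n$. By the maximum principle
\begin{equation}\label{max}
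\sup_{H_T}|u_h|\leq
e^{KT}\big(\sup_{\bR^d}|g|+T\sup_{H_T}|f|\big),\qquad0\leq h\leq h_0.
\end{equation}
If $m<2$, we define $u_0$ by extending the map $(f,g)\mapsto u_0$ by
continuity in the supremum norm, which preserves \eqref{max}.
\end{remark}

Set
$$
u^{(0)}=u_0,\qquad s=m/\gamma,\qquad J=\|f\|_m+\|g\|_m.
$$

\begin{theorem}\label{thm expansion}
Let Assumptions \ref{as smooth} through \ref{as drift} hold. Then there
are functions $u^{(j)}$, $1\leq j<s$, independent of $h$, such that on
$H_T$ for all $h\in(0,h_0]$
\begin{equation}\label{expansion}
u_h=\sum_{0\leq j<s}h^ju^{(j)}+h^sr_h,
\end{equation}
where $|u^{(j)}|\leq NJ$ and $|r_h|\leq NJ(1+|\log h|)$. Moreover,
$$
|r_h|\leq NJ
$$
in each of the following cases:

(i) $\gamma=2$;

(ii) $s$ is not an integer;

(iii) $s$ is an odd integer and condition (C) holds.

\noindent
The constant $N$ depends only on $d,m,\gamma,K,\Lambda,h_0$, and $T$.
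Under condition (C) we have $u^{(j)}=0$ for odd $j$.
\end{theorem}

Taking $\gamma=2$, and then $\gamma=1$ as in Remark \ref{rem central},
we get the following improvement of Theorem 2.3 of \cite{GK3}.

\begin{corollary}\label{corollary}
Let Assumptions \ref{as smooth} and \ref{as monotone} hold and let
$k\geq0$ be an integer. Suppose that either $m\geq2k+2$, or $m>k+1$ and
condition (C) holds. Then \eqref{intro} is valid on $H_T$ with
$|u^{(j)}|\leq NJ$ and with remainder bounded by $NJh^{k+1}$.
\end{corollary}

Next, for real numbers $b_0,\dots,b_k$ with $b_0+\dots+b_k=1$ put
$$
\bar u_h=\sum_{i=0}^kb_iu_{2^{-i}h}.
$$
This combination eliminates the term with $h^j$ if
\begin{equation}\label{cancel}
\sum_{i=0}^kb_i2^{-ij}=0.
\end{equation}
By solving a Vandermonde system one can arrange \eqref{cancel} for any
$k$ distinct positive integers $j$.

\begin{theorem}\label{thm acceleration}
Let Assumptions \ref{as smooth} through \ref{as drift} hold, and let
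\eqref{cancel} be satisfied for all integers $j\in[1,s]$. Then for all
$h\in(0,h_0]$
\begin{equation}\label{rate}
\sup_{H_T}|\bar u_h-u^{(0)}|\leq NJh^{m/\gamma},
\end{equation}
where $N$ depends only on $d,m,\gamma,K,\Lambda,h_0,T$, and
$b_0,\dots,b_k$. Under condition (C), \eqref{cancel} is needed only for
even $j$. If $\gamma=2$, it is needed only for $j<s$.
\end{theorem}

\begin{example}
For a central scheme let $\bar u_h=\frac43u_{h/2}-\frac13u_h$. Its error
is $O(h^m)$ if $m<4$ and $O(h^4)$ if $m>4$. In \cite{GK3} the order $4$
is obtained for $m=8$. The error of $u_h$ itself is $O(h^2)$ if $m>2$
and $O(h^2|\log h|)$ if $m=2$. For a general scheme the error of
$2u_{h/2}-u_h$ is $O(h^2)$ if $m=4$, in place of $m=6$ in \cite{GK3}.
\end{example}

The exponent in \eqref{rate} is the best possible, even for symmetric
schemes with infinitely differentiable coefficients.

\begin{theorem}\label{thm optimal}
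Let $d=2$, $f=0$, and $\gamma\in[1,2]$. There is a scheme whose
coefficients are independent of $t$ and bounded together with each of
their derivatives, which satisfies Assumptions \ref{as monotone} and
\ref{as drift}, condition (S), and for $\gamma=1$ also condition (C),
and which has the following property. For any $m>0$, $s'>m/\gamma$, and
$b_0,\dots,b_k$ with sum $1$, there exists $g\in\frB^m$ such that
$$
\limsup_{h\downarrow0}h^{-s'}\sup_{H_T}|\bar u_h-u^{(0)}|=\infty.
$$
\end{theorem}

\begin{remark}
Expansion \eqref{intro} implies $\bar u_h-u^{(0)}=O(h^{k+1})$ for
suitable $b_i$. So it can hold for all $g\in\frB^m$ and all schemes
under consideration only if $m\geq\gamma(k+1)$. Thus the condition
$m\geq2k+2$ in Corollary \ref{corollary} is necessary. For central
schemes the only case in which we do not decide whether \eqref{intro}
holds is $m=k+1$ with odd $k$.
\end{remark}

\mysection{A family of weights}\label{sec weights}

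In this section and the next one Assumptions \ref{as smooth} through
\ref{as drift} are replaced with conditions which will be obtained in
Section \ref{sec proof} by mollifying and dilating the coefficients.
We call a Borel function on $H_T$ \emph{smooth} if it belongs to
$\frB^n$ for every $n$. Suppose that the coefficients are smooth,
$\Lambda=-\Lambda$, $q_\la\geq0$, and $\sum_\la\la q_\la=0$. Put
$$
\sigma_\la=(1+q_\la)^{1/2},
$$
and suppose that, for some $\eps\in(0,1]$, $\kappa\geq1$, and constants
$K_0,K_1,\dots$,
\begin{equation}\label{scaled}
\begin{gathered}
|D^jq_\la|\leq K_j\quad(j\geq2),\qquad
|D^jp_\la|\leq K_j\eps^{(j\wedge2)-1}\quad(j\geq1),\\
|D^jc|\leq K_j\eps^{j\wedge2}\quad(j\geq0),\qquad
|p_\la|\leq K_0\kappa\sigma_\la.
\end{gathered}
\end{equation}
We only consider those $h\geq0$ for which
\begin{equation}\label{admissible}
\kappa h\leq h_*,\qquad q_\la+2hp_\la\geq0\quad(\la\in\Lambda),
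\end{equation}
where $h_*\in(0,1]$ will be chosen depending only on $d,\Lambda,T$, and
the $K_j$.

Constants $N$, including those implied by $O(\cdot)$, may depend on
$d,\Lambda,T$, the $K_j$, and the orders of the derivatives and
expansions involved. They do not depend on $h,\eps,\kappa$, and it is
essential that \emph{they do not depend on $\sup q_\la$}. As is well
known, $q_\la\geq0$ and $|D^2q_\la|\leq K_2$ imply
\begin{equation}\label{root}
|Dq_\la|\leq N\sqrt{q_\la},\qquad
|\sqrt{q_\la}(t,x)-\sqrt{q_\la}(t,y)|\leq N|x-y|.
\end{equation}

We first rewrite $L_h$. Put $\delta_\la=\delta_{h,\la}$,
$T_y\varphi(x)=\varphi(x+y)$, and
$A_\la=\int_0^1(1-\theta)T_{\theta h\la}\,d\theta$. By Taylor's formula
$\delta_\la=\pl+hA_\la\pl^2$. Since $\sum_\la q_\la\pl=0$,
\begin{equation}\label{L first}
L_h=\sum_\la(q_\la A_\la\pl^2+p_\la\delta_\la)-c,\qquad h\geq0.
\end{equation}

By $\cA$, with or without indices, we denote operators of the form
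$$
\cA=\int_{\bR^d}T_{hy}\,\mu(dy),
$$
where $\mu$ is a finite signed measure with finite absolute moments of
all orders. The measure is independent of $h$ and of the coefficients,
and may change from one occurrence to another. For instance,
$\delta_\la=\cA\pl$.

Fix an even real-valued $\zeta\in C_0^\infty(\bR^d)$, equal to $1$ near
the origin, such that $|\la\cdot\xi|\leq\pi$ on its support for all
$\la\in\Lambda$. Let $\Pi=\Pi_h$ be the Fourier multiplier with symbol
$\zeta(h\xi)$. We take $h_*$ so small that $\zeta(\xi)=1$ for
$|\xi|\leq2h_*$. The operator $\Pi$ is of the form $\cA$, and all moments
of positive order of its measure vanish. Hence by Taylor's formula, for
every $n\geq1$,
\begin{equation}\label{high}
1-\Pi=h^n\sum_{|\beta|=n}\cA_\beta D^\beta.
\end{equation}
The function $\zeta(\xi)\,i\la\cdot\xi/(e^{i\la\cdot\xi}-1)$ is in
$C_0^\infty$ and equals $1$ at the origin. Evaluated at $h\xi$ it is the
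symbol of an operator $\cA_\la$ such that
\begin{equation}\label{factor}
\pl\Pi=\cA_\la\delta_\la,\qquad1-\cA_\la=h\sum_i\cA_{\la i}D_i.
\end{equation}
Subtracting $h^{-1}\sum_\la q_\la\pl\Pi=0$ from $L_h$, we find
\begin{equation}\label{L second}
L_h=\sum_\la\Big(q_\la\sum_i\cA_{\la i}\delta_\la D_i
+p_\la\delta_\la\Big)-c.
\end{equation}
By continuity this is also true for $h=0$. Formula \eqref{L second}
will serve as a substitute for condition (S).

Put $\langle y\rangle=(1+|y|^2)^{1/2}$. We call a positive function
$\varpi$ \emph{tempered} if
$\varpi(x+y)\leq N\langle y\rangle^N\varpi(x)$. Products and reciprocals
of tempered functions are tempered, and $\sigma_\la$ is tempered by
\eqref{root}. Set
$$
\|\varphi\|_\varpi^2=\int|\varphi|^2\varpi,\qquad
[w]=\sup_x\|w\|_{L_2(x+[0,1]^d)}.
$$
Here and below integrals without limits are taken over $\bR^d$ in $x$.
For tempered $\varpi$ we have
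$\|T_y\varphi\|_\varpi\leq N\langle y\rangle^N\|\varphi\|_\varpi$. Thus
the operators $\cA$, and convolutions with fixed Schwartz functions, are
bounded in this norm. Also, Sobolev's embedding theorem applied on each
cube of the unit lattice gives
\begin{equation}\label{local}
\big\||w|\,|\varphi|\big\|_\varpi
\leq N[w]\sum_{|\beta|\leq d}\|D^\beta\varphi\|_\varpi.
\end{equation}

Now we define the weights. Convolve $\langle x\rangle^{-d-1}$ with the
square of a nonzero real Schwartz function whose Fourier transform is
supported in $\{|\xi|\leq1/2\}$. After normalization we get a probability
density $\omega$, comparable with $\langle x\rangle^{-d-1}$, whose
Fourier transform is supported in $\{|\xi|\leq1\}$ and which satisfies
\begin{equation}\label{omega}
|D^j\omega(x)|\leq N\langle x\rangle^{-j}\omega(x),\qquad j\geq0.
\end{equation}
Take $(t_0,x_0)\in H_T$ and independent Wiener processes $W^\la$. By
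\eqref{root} the equation
\begin{equation}\label{sde}
dX_\tau=\sum_\la\la\big(\sqrt{q_\la}(t_0-\tau,X_\tau)\,dW^\la_\tau
+p_\la(t_0-\tau,X_\tau)\,d\tau\big),\quad X_0=x_0,
\end{equation}
has a unique solution on $[0,t_0]$. By a \emph{weight} we mean any of
the functions
$$
\rho(t,x)=E\,\omega(x-X_{t_0-t}),\qquad0\leq t\leq t_0.
$$
All estimates below are uniform in $(t_0,x_0)$. For each $t$ the function
$\rho(t,\cdot)$ is a tempered probability density, and
$\rho(t_0,x)=\omega(x-x_0)$.

We say that $\psi$ is \emph{subordinate} if $|\psi|\leq N\rho$ and the
Fourier transform of $\psi$ in $x$ is supported in $\{|\xi|\leq1\}$. For
such $\psi$ we have $\Pi\psi=\psi$, and $D^\alpha\psi$ is the convolution
of $\psi$ with a fixed Schwartz function. Hence $D^\alpha\psi$ and
$\cA\psi$ are again subordinate. In particular,
$|D^\alpha\rho|\leq N\rho$.

\begin{lemma}\label{lem weight}
There are subordinate functions $\psi_{\la i}$ such that for almost all $t$
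\begin{equation}\label{weight}
-\partial_t\rho=\sum_\la\Big(\tfrac12q_\la\pl^2\rho-p_\la\pl\rho
+\sum_i(D_iq_\la)\pl\psi_{\la i}\Big)+O(\rho).
\end{equation}
\end{lemma}

\begin{proof}
Put $y=x-X_{t_0-t}$. By It\^o's formula
$$
-\partial_t\rho(t,x)=\sum_\la E\big(\tfrac12q_\la(t,x-y)\pl^2\omega(y)
-p_\la(t,x-y)\pl\omega(y)\big).
$$
Substitute here
$$
q_\la(t,x-y)=q_\la(t,x)-y\cdot Dq_\la(t,x)+O(|y|^2),\qquad
p_\la(t,x-y)=p_\la(t,x)+O(|y|).
$$
By \eqref{omega} the remainders contribute $O(\rho)$. Since
$y_i\pl^2\omega=\pl(y_i\pl\omega-\la_i\omega)$, we get \eqref{weight} with
$\psi_{\la i}=-\frac12E(y_i\pl\omega(y)-\la_i\omega(y))$. This function is
subordinate by \eqref{omega}.
\end{proof}

The next lemma is the key to the gain of derivatives. Introduce
$$
\Phi(t)=\sum_\la\int\sigma_\la^2\,|\pl^2\rho|^2\rho^{-1}.
$$

\begin{lemma}\label{lem fisher}
We have $\int_0^{t_0}\Phi(t)\,dt\leq N_1$, where $N_1$ depends only on
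$d,\Lambda,T$, and the $K_j$.
\end{lemma}

\begin{proof}
Let $\phi=\log\rho$. Each derivative of $\phi$ in $x$ of positive order
is $O(1)$. In particular, the Fisher information
$I(t)=\int|D\phi|^2\rho$ satisfies $0\leq I\leq N$. Its derivative is
$$
I'=\int U\partial_t\rho,\qquad U=-2\Delta\phi-|D\phi|^2=O(1).
$$
We have $\rho\,\pl U=-2\operatorname{div}(\rho D\pl\phi)$. Hence, for any
bounded $e$ with bounded gradient, two integrations by parts give
\begin{equation}\label{fisher identity}
\int U\pl(\rho e)=-2\int\rho\,De\cdot D\pl\phi.
\end{equation}
Since $D^2q_\la$ and $Dp_\la$ are $O(1)$, we can write \eqref{weight} as
$-\partial_t\rho=\sum_\la\pl(\rho e_\la)+O(\rho)$ with
$$
e_\la=\tfrac12q_\la\pl\phi-\tfrac12\pl q_\la-p_\la
+\sum_i(D_iq_\la)\psi_{\la i}/\rho.
$$
By \eqref{root}, $De_\la=\frac12q_\la D\pl\phi+O(1+\sqrt{q_\la})$. So
\eqref{fisher identity} and Young's inequality yield
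$$
I'\geq\tfrac12\sum_\la\int q_\la|D\pl\phi|^2\rho-N.
$$
Integrating in $t$ we obtain
\begin{equation}\label{hessian}
\int_0^{t_0}\!\!\int q_\la|\pl^2\phi|^2\rho\,dx\,dt\leq N.
\end{equation}
Next, using $\rho\,\pl\phi=\pl\rho$, \eqref{root}, and $\pl\phi=O(1)$, we get
\begin{align*}
\int q_\la(\pl\phi)^4\rho
&=-\int\big(3q_\la(\pl\phi)^2\pl^2\phi+(\pl q_\la)(\pl\phi)^3\big)\rho\\
&\leq\tfrac12\int q_\la(\pl\phi)^4\rho+N\int q_\la|\pl^2\phi|^2\rho+N.
\end{align*}
Thus \eqref{hessian} also holds with $(\pl\phi)^2$ in place of
$\pl^2\phi$. Since $\pl^2\rho/\rho=\pl^2\phi+(\pl\phi)^2=O(1)$ and
$\sigma_\la^2=1+q_\la$, the lemma follows.
\end{proof}

Although $\rho$ is built from the differential operator, it also suits
the difference operator. Put
$$
\cD(w)=\sum_\la\|\sqrt{q_\la}\,\delta_\la w\|_\rho^2.
$$

\begin{lemma}\label{lem coercive}
Let $w$ be a smooth function with values in a Euclidean space. Then for
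almost all $t$
$$
\int\big(2\rho\,w\cdot L_hw+|w|^2\partial_t\rho\big)
\leq-\tfrac14\cD(w)+N_0\|w\|_\rho^2+N_0h^2[w]^2\Phi,
$$
where $N_0$ does not depend on the dimension of that space.
\end{lemma}

\begin{proof}
Let $L_h^*$ be the formal adjoint of $L_h$. We have
$$
2w\cdot L_hw=L_h|w|^2-\sum_\la(q_\la+hp_\la)|\delta_\la w|^2-c|w|^2,
$$
and $q_\la+hp_\la\geq q_\la/2$ by \eqref{admissible}. Hence the integral
in question is at most
\begin{equation}\label{coercive start}
-\tfrac12\cD(w)+N\|w\|_\rho^2+\int|w|^2(\partial_t\rho+L_h^*\rho).
\end{equation}

Call a function \emph{negligible} if it equals
$\sum_\la\delta_{-\la}F_\la+O(\rho)$ with
$|F_\la|\leq N\sqrt{q_\la}\,\rho$. We claim that $e\,\pl\psi$ is negligible
whenever $\psi$ is subordinate and
\begin{equation}\label{multiplier}
|e|\leq N\sigma_\la,\qquad|De|\leq N.
\end{equation}
Indeed, $\tilde e=e(1-\sigma_\la^{-2})$ satisfies
$|\tilde e|\leq N\sqrt{q_\la}$ and $|e-\tilde e|+|D\tilde e|\leq N$. By
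\eqref{factor}, applied to $-\la$, we have $\pl\psi=\delta_{-\la}\cA\psi$.
Therefore
$$
e\,\pl\psi=\delta_{-\la}(\tilde e\cA\psi)
-(\delta_{-\la}\tilde e)T_{-h\la}\cA\psi+(e-\tilde e)\pl\psi,
$$
which proves the claim. Conditions \eqref{multiplier} hold for
$D_iq_\la$, $h\delta_{-\la}q_\la$, and $hp_\la$, in the last case because
$\kappa h\leq1$.

By \eqref{L first},
$$
L_h^*\rho=\sum_\la\big(A_{-\la}\pl^2(q_\la\rho)
+\delta_{-\la}(p_\la\rho)\big)-c\rho.
$$
For $x'=x-\theta h\la$, $\theta\in[0,1]$, Taylor's formula for $q_\la$ and
$\pl q_\la$ gives
$$
\pl^2(q_\la\rho)(x')=q_\la(x)\pl^2\rho(x')
+\pl q_\la(x)\,\pl(2\rho-\theta h\pl\rho)(x')+O(\rho(x)).
$$
Furthermore,
$$
\delta_{-\la}(p_\la\rho)=-p_\la\pl\rho+hp_\la\pl(A_{-\la}\pl\rho)+O(\rho).
$$
These formulas, Lemma \ref{lem weight}, and the claim show that
$\partial_t\rho+L_h^*\rho$ differs from
$\sum_\la q_\la(A_{-\la}-\frac12)\pl^2\rho$ by a negligible function.
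Since $A_{-\la}-\frac12=h\cA\pl$, we can use \eqref{factor} once more to
write
$$
q_\la(A_{-\la}-\tfrac12)\pl^2\rho=hq_\la\delta_{-\la}\cA\pl^2\rho
=\delta_{-\la}(hq_\la\cA\pl^2\rho)
-h(\delta_{-\la}q_\la)\pl(T_{-h\la}\cA\pl\rho).
$$
The last term is negligible. Consequently,
$$
\partial_t\rho+L_h^*\rho=\sum_\la\delta_{-\la}F_\la+O(\rho),\qquad
|F_\la|\leq N\sqrt{q_\la}\,\big(\rho+h\sigma_\la|\cA\pl^2\rho|\big).
$$
Now
$$
\int|w|^2\delta_{-\la}F_\la=\int F_\la\,\delta_\la w\cdot(w+T_{h\la}w).
$$
By \eqref{local} with $\varpi=\sigma_\la^2/\rho$, and because
$D^\beta\pl^2\rho$ is the convolution of $\pl^2\rho$ with a fixed Schwartz
function,
$$
\big\||w+T_{h\la}w|\,\cA\pl^2\rho\big\|_\varpi
\leq N[w]\,\|\pl^2\rho\|_\varpi\leq N[w]\Phi^{1/2}.
$$
So by Cauchy's inequality the integral in \eqref{coercive start} is at most
$$
N\|w\|_\rho^2+N\cD(w)^{1/2}\big(\|w\|_\rho+h[w]\Phi^{1/2}\big).
$$
Young's inequality finishes the proof.
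\end{proof}

\mysection{Expansions independent of the size of the diffusion}
\label{sec scale}

We keep the setting of Section \ref{sec weights}. Fix $l\in\{0,2\}$ and put
$$
\nu_j=\eps^{-(j\wedge l)},\qquad j\geq0.
$$
This sequence is nondecreasing, and it is constant for $j\geq2$. The choice
$l=0$ will be used to estimate solutions, and $l=2$ to estimate their
derivatives up to the second order. For a smooth function $w$ and a number
$a>0$ we write
\smallskip

$w\in\sB(a)$ if $\nu_{|\alpha|}|D^\alpha w|\leq Na$ on $H_T$;
\smallskip

$w\in\sI(a)$ if
$\nu_{|\alpha|}^2\int_0^{t_0}\|D^\alpha w\|_\rho^2\,dt\leq Na^2$;
\smallskip

$w\in\sE_h(a)$ if $w\in\sB(a)$ and
$\nu_{|\alpha|}^2\int_0^{t_0}
\|\sigma_\la\delta_{h,\la}D^\alpha w\|_\rho^2\,dt\leq Na^2$.
\smallskip

\noindent
The inequalities are required for all multi-indices $\alpha$, all
$\la\in\Lambda$, and all weights, and $N$ may depend on $\alpha$. In
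statements using this notation the constants in the conclusion also depend
on those in the hypothesis. Clearly $\sB(a)\subset\sI(a)$. The operators
$D_i$ and $\cA$ preserve each of the three classes. So does $T_y$, the
constants being multiplied by $N\langle y\rangle^N$.

\begin{lemma}\label{lem commutator}
For smooth $u$ the commutator $[D^\alpha,L_h]=D^\alpha L_h-L_hD^\alpha$
satisfies
\begin{equation}\label{commutator}
\nu_{|\alpha|}\|[D^\alpha,L_h]u\|_\rho\leq N\sum_{|\beta|\leq|\alpha|}
\nu_{|\beta|}\big(\|D^\beta u\|_\rho+\cD(D^\beta u)^{1/2}\big).
\end{equation}
If $h>0$ and $u\in\sE_h(a)$, then $[\Pi,L_h]u\in\sI(h^na)$ for every
$n\geq1$.
\end{lemma}

\begin{proof}
By \eqref{L second} and Leibniz's formula, $[D^\alpha,L_h]u$ is a linear
combination of the terms
$$
(D^\beta q_\la)\cA\delta_\la D_iD^{\alpha-\beta}u,\qquad
(D^\beta p_\la)\delta_\la D^{\alpha-\beta}u,\qquad
(D^\beta c)D^{\alpha-\beta}u,
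$$
where $0\ne\beta\leq\alpha$. By \eqref{root} we have
$\sqrt{q_\la}\leq T_{hy}\sqrt{q_\la}+Nh|y|$. Since
$\|h\delta_\la\varphi\|_\rho\leq N\|\varphi\|_\rho$, it follows that
$$
\|\sqrt{q_\la}\,\cA\delta_\la\varphi\|_\rho
\leq N\|\sqrt{q_\la}\,\delta_\la\varphi\|_\rho+N\|\varphi\|_\rho.
$$
Together with \eqref{root} this takes care of the first term when
$|\beta|=1$. In all other terms use $\delta_\la=\cA\pl$. With $j=|\alpha|$
and $n=|\beta|$, they contain derivatives of $u$ of orders $j-n+2$ (where
$n\geq2$), $j-n+1$, and $j-n$, respectively. By \eqref{scaled},
$$
\nu_j|D^nq_\la|\leq N\nu_{j-n+2}\quad(n\geq2),\qquad
\nu_j|D^np_\la|\leq N\nu_{j-n+1},\qquad
\nu_j|D^nc|\leq N\nu_{j-n}.
$$
This proves \eqref{commutator}.

Since
$D^\alpha[D^\beta,L_h]=[D^{\alpha+\beta},L_h]-[D^\alpha,L_h]D^\beta$,
estimate \eqref{commutator} shows that $[D^\beta,L_h]$ maps $\sE_h(a)$ into
$\sI(a)$. The same is true of $[\cA,L_h]$, because
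$$
[T_y,L_h]=\sum_iy_i\int_0^1T_{\theta y}[D_i,L_h]T_{(1-\theta)y}\,d\theta.
$$
The second assertion now follows from \eqref{high}, which gives
$$
[\Pi,L_h]=-h^n\sum_{|\beta|=n}
\big(\cA_\beta[D^\beta,L_h]+[\cA_\beta,L_h]D^\beta\big).
$$
The lemma is proved.
\end{proof}

\begin{lemma}\label{lem energy}
The number $h_*$ can be chosen so that the following holds. Let $u$ be a
smooth solution of
$$
\partial_tu=L_hu+f+\sum_\la q_\la\pl^3G_\la,\qquad u(0,\cdot)=g,
$$
understood in the integral form, where $g\in\sB(a)$, $f\in\sI(a)$,
$G_\la\in\sE_0(a)$, and $G_\la=0$ if $h>0$. Then $u\in\sE_h(a)$.
\end{lemma}

\begin{proof}
Fix an integer $j\geq0$ and form the vectors
$$
w=(\nu_{|\alpha|}D^\alpha u)_{|\alpha|\leq j},\qquad
\Gamma_\la=(\nu_{|\alpha|}D^\alpha G_\la)_{|\alpha|\leq j}.
$$
Then $\partial_tw=L_hw+C+F+\sum_\la q_\la\pl^3\Gamma_\la$, where
$$
C_\alpha=\nu_{|\alpha|}[D^\alpha,L_h]u,\qquad
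F_\alpha=\nu_{|\alpha|}\Big(D^\alpha f
+\sum_\la[D^\alpha,q_\la]\pl^3G_\la\Big).
$$
By \eqref{commutator}, $\|C\|_\rho\leq N(\|w\|_\rho+\cD(w)^{1/2})$. Each
derivative of $q_\la$ of positive order is $O(\sigma_\la)$, so that
$$
|[D^\alpha,q_\la]\pl^3G_\la|
\leq N\sigma_\la\sum_{2\leq|\beta|\leq j+1}|\pl D^\beta G_\la|.
$$
Here $\nu_{|\beta|}=\nu_2\geq\nu_{|\alpha|}$. It follows that the function
$$
B(t)=\|F\|_\rho+\sum_\la\sum_{|\beta|\leq d}
\|\sigma_\la\pl D^\beta\Gamma_\la\|_\rho
$$
satisfies $\int_0^{t_0}B^2\,dt\leq Na^2$.

If $h=0$, we integrate by parts twice:
$$
\int\rho q_\la w\cdot\pl^3\Gamma_\la
=\int\pl(q_\la w)\cdot\big(\pl\rho\,\pl\Gamma_\la-\rho\,\pl^2\Gamma_\la\big)
+\int q_\la(\pl^2\rho)\,w\cdot\pl\Gamma_\la.
$$
We have $|\pl(q_\la w)|\leq N\sigma_\la(|w|+\sqrt{q_\la}\,|\pl w|)$ and
$|\pl\rho|\leq N\rho$. Hence the first integral on the right is at most
$N(\|w\|_\rho+\cD(w)^{1/2})B$. By Cauchy's inequality and \eqref{local} with
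$\varpi=\sigma_\la^2\rho$, the second one is at most $N\Phi^{1/2}[w]B$.

Whether or not $h=0$, these estimates, Lemma \ref{lem coercive}, and Young's
inequality give
$$
\frac d{dt}\|w\|_\rho^2+\tfrac18\cD(w)
\leq N_2\|w\|_\rho^2+(N_0+1)h_*^2[w]^2\Phi+Nh_*^{-2}B^2.
$$
The constants $N_2$ and $N$ depend on $j$, but $N_0$ does not. Put
$M=\sup_{t\leq T}e^{-N_2t}[w(t)]^2$, which is finite. Multiplying by
$e^{-N_2t}$, integrating, and using Lemma \ref{lem fisher}, we get
\begin{equation}\label{gronwall}
e^{-N_2t_0}\|w(t_0)\|_\rho^2+\tfrac18\int_0^{t_0}e^{-N_2t}\cD(w)\,dt
\leq(N_0+1)N_1h_*^2M+Nh_*^{-2}a^2.
\end{equation}
Since $\rho(t_0,x)=\omega(x-x_0)$, the supremum over $(t_0,x_0)$ of the first
term on the left is at least $M/N_3$, where $N_3$ depends only on $d$.
We fix $h_*$ so that $(N_0+1)N_1N_3h_*^2\leq1/2$. This choice is independent
of $j$. Then $M\leq Na^2$, and \eqref{gronwall} gives
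$\int_0^{t_0}\cD(w)\,dt\leq Na^2$.

As $j$ is arbitrary and $\nu_j$ is nondecreasing, Sobolev's embedding theorem
yields $u\in\sB(a)$. Since $\sigma_\la\leq1+\sqrt{q_\la}$, we conclude that
$u\in\sE_h(a)$.
\end{proof}

For smooth $F$ let $\cS F$ be the solution of $\partial_tw=L_0w+F$,
$w(0,\cdot)=0$. It is smooth by Remark \ref{rem solvability}. For $i,j\geq1$
define
\begin{equation}\label{recursion}
L^{(i)}=\sum_\la\Big(\frac{q_\la\pl^{i+2}}{(i+2)!}
+\frac{p_\la\pl^{i+1}}{(i+1)!}\Big),\qquad
u^{(j)}=\sum_{i=1}^j\cS L^{(i)}u^{(j-i)},
\end{equation}
starting from $u^{(0)}=u_0$. Up to factorials, this is the system used in
\cite{GK3}.

\begin{theorem}\label{thm scale}
Let $f,g\in\sB(a)$, let $h>0$ satisfy \eqref{admissible}, and let $u_h$ solve
\eqref{equation}. Then for every $n\geq0$
$$
u_h-\sum_{0\leq j<n}h^ju^{(j)}\in\sB\big((\kappa h)^na\big).
$$
\end{theorem}

\begin{proof}
By Lemma \ref{lem energy}, $u_h\in\sE_h(a)$. Put $v=\Pi u_h$. By
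\eqref{factor} we have $v\in\sE_0(a)$, and by \eqref{high} we have
$u_h-v\in\sB(h^na)$ for every $n$. So it suffices to prove that
\begin{equation}\label{induction}
v_n:=v-\sum_{0\leq j<n}h^ju^{(j)}\in\sE_0\big((\kappa h)^na\big).
\end{equation}
We already know this for $n=0$, and we proceed by induction. Let $n\geq1$.

Taylor's formula in \eqref{L first} gives
$L_h-L_0=\sum_{i=1}^{n-1}h^iL^{(i)}+h^nR$. Each of the operators $L^{(i)}$ and
$R$ has the form
$$
P=\sum_\la\big(q_\la\pl^3\cA\pl^{i-1}+p_\la\pl^2\cA\pl^{i-1}\big)
$$
with some $i\geq1$. If $G\in\sE_0(a)$, then $p_\la\pl^2G\in\sI(\kappa a)$.
Indeed, $p_\la$ and each of its derivatives is $O(\kappa\sigma_\la)$, and
every term in which $p_\la$ is differentiated has a bounded coefficient and
contains a derivative of $G$ of order at least two. Hence Lemma
\ref{lem energy} with $h=0$ shows that, for any $a>0$,
\begin{equation}\label{step}
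G\in\sE_0(a)\quad\Longrightarrow\quad\cS PG\in\sE_0(\kappa a).
\end{equation}

Next, $\partial_tv=L_hv+[\Pi,L_h]u_h+\Pi f$. Therefore
$z=v-u^{(0)}-\cS(L_h-L_0)v$ satisfies
$$
\partial_tz=L_0z+[\Pi,L_h]u_h+(\Pi-1)f,\qquad z(0,\cdot)=(\Pi-1)g.
$$
By \eqref{high} and Lemmas \ref{lem commutator} and \ref{lem energy} we have
$z\in\sE_0(h^na)$. Using \eqref{recursion}, we can rewrite the definition of
$z$ as
$$
v_n=\sum_{i=1}^{n-1}h^i\cS L^{(i)}v_{n-i}+h^n\cS Rv_0+z.
$$
Now \eqref{induction} follows from \eqref{step}, the induction hypothesis, and
the inequality $\kappa\geq1$.
\end{proof}

\mysection{Proof of Theorems \ref{thm expansion} and \ref{thm acceleration}}
\label{sec proof}

We return to Assumptions \ref{as smooth} through \ref{as drift}. Constants
may now depend on the parameters listed in the theorems, and on the orders of
derivatives and expansions. By linearity we may assume that $J=1$. By adding
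vectors with zero coefficients we may also assume that $\Lambda=-\Lambda$.

Let $\eps$ run through the numbers $1,\frac12,\frac14,\dots$. We use $\Pi_\eps$
as a mollifier. The moments of positive order of its kernel vanish, so for
$\varphi\in\frB^r$, $r>0$, and $j\geq0$ we have the standard estimates
\begin{equation}\label{mollifier}
\begin{gathered}
|\varphi-\Pi_\eps\varphi|\leq N\eps^r\|\varphi\|_r,\qquad
|D^j(\Pi_\eps-\Pi_{2\eps})\varphi|\leq N\eps^{r-j}\|\varphi\|_r,\\
|D^j\Pi_\eps\varphi|\leq N\eps^{-(j-r)_+}\|\varphi\|_r.
\end{gathered}
\end{equation}
Let $p_\la^\eps,c^\eps,f^\eps,g^\eps$ be the results of applying $\Pi_\eps$ to
$p_\la,c,f,g$, and put
$$
q_\la^\eps=\Pi_\eps q_\la+N_4\eps^{m\vee2}.
$$
By \eqref{mollifier} we can choose $N_4$ so that $q_\la^\eps\geq q_\la$ and
$q_\la^\eps+h_0p_\la^\eps\geq0$. Since $\sum_\la\la=0$, the new coefficients
satisfy Assumption \ref{as monotone}. They satisfy (C) if the original ones do.
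Denote by $L_h^\eps$, $u_h^\eps$, and $u^{\eps,(j)}$ the operators, the solutions
of \eqref{equation}, and the functions \eqref{recursion} corresponding to the new
coefficients and data.

The substitution $x=\eps y$ turns $L_h^\eps$ into an operator of the same form,
with mesh-size $h/\eps$ and coefficients
$$
\eps^{-2}q_\la^\eps(t,\eps y),\qquad\eps^{-1}p_\la^\eps(t,\eps y),\qquad
c^\eps(t,\eps y).
$$
These satisfy \eqref{scaled} with
$$
\kappa=\eps^{1-\gamma}
$$
and with $K_j$ independent of $\eps$. The first three conditions follow from
\eqref{mollifier} with $r=2$. The last one follows from Assumption
\ref{as drift}, since
$$
|p_\la^\eps|\leq K(q_\la^\eps+\eps^2)^{1-\gamma/2}+N\eps^2
\leq N\eps^{1-\gamma}(q_\la^\eps+\eps^2)^{1/2}.
$$
Put $h_1=\min(h_*,h_0/2)$. Then the dilated scheme satisfies \eqref{admissible}
whenever $h\leq h_1\eps^\gamma$.

Let $w_h$, $0<h\leq h_1\eps^\gamma$, be a family of smooth functions. We write
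$w_h\in\sR_\eps(a)$ if there are smooth functions $w^{(j)}$, independent of $h$,
such that for all $\alpha$ and all $n\geq0$
\begin{equation}\label{regular}
\Big|D^\alpha\Big(w_h-\sum_{0\leq j<n}h^jw^{(j)}\Big)\Big|
\leq Na\,\eps^{-|\alpha|}(h\eps^{-\gamma})^n\quad\text{on }H_T.
\end{equation}
The coefficients $w^{(j)}$ are uniquely determined. Dividing by $h^n$ and letting
$h\downarrow0$, we see that
\begin{equation}\label{coefficients}
|D^\alpha w^{(n)}|\leq Na\,\eps^{-|\alpha|-\gamma n}.
\end{equation}
Clearly $\sR_{2\eps}(a)\subset\sR_\eps(a)$. By Leibniz's formula, the product of
families from $\sR_\eps(a)$ and $\sR_\eps(a')$ is in $\sR_\eps(aa')$. By Taylor's
formula and the inequality $h\eps^{-1}\leq h\eps^{-\gamma}$, the operators $\cA$
preserve $\sR_\eps(a)$.

\begin{lemma}\label{lem regular}
(i) For $|\beta|\leq2$ we have $D^\beta u_h^\eps\in\sR_\eps(\eps^{-(2-m)_+})$,
with coefficients $D^\beta u^{\eps,(j)}$.

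(ii) Let $F_h,G\in\sR_\eps(a)$, where $G$ depends only on $x$. Then the bounded
solutions of $\partial_tw_h=L_h^\eps w_h+F_h$, $w_h(0,\cdot)=G$, satisfy
$w_h\in\sR_\eps(a)$.
\end{lemma}

\begin{proof}
For $l=2$, the function $\varphi(t,\eps y)$ is in $\sB(a)$ exactly when
$|D^j\varphi|\leq Na\eps^{-(j-2)_+}$ for all $j$. By \eqref{mollifier} this holds
for $f^\eps$ and $g^\eps$ with $a=\eps^{-(2-m)_+}$. Since
$\kappa h/\eps=h\eps^{-\gamma}$, Theorem \ref{thm scale} gives (i).

In the same way Theorem \ref{thm scale} with $l=0$ gives (ii) when $F_h$ does not
depend on $h$. In general, given $n$, write
$F_h=\sum_{j<n}h^jF^{(j)}+\tilde F_h$ and split $w_h$ accordingly. In view of
\eqref{coefficients}, the solution with free term $h^jF^{(j)}$ and zero initial
value has an expansion up to the power $h^{n-1}$ with a remainder as in
\eqref{regular}. The solution with free term $\tilde F_h$ satisfies the same bound
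as this remainder, by the case $n=0$ of Theorem \ref{thm scale} applied for each
fixed $h$. The resulting coefficients do not depend on $n$, and (ii) follows.
\end{proof}

The next lemma will remove the logarithm for $\gamma=2$.

\begin{lemma}\label{lem bernstein}
If $m$ is an even integer, then $|u^{\eps,(m/2)}|\leq N$.
\end{lemma}

\begin{proof}
We omit the index $\eps$. By \eqref{mollifier}, the coefficients, the data, and
their derivatives up to order $m$ are bounded by $N$. Put
$$
V_n(w)=\sum_{|\alpha|\leq n}|D^\alpha w|^2,\qquad
Z_n(w)=\sum_\la q_\la V_n(\pl w),
$$
$$
\cE(\varphi)=\sup_{(t_0,x_0)\in H_T}E\int_0^{t_0}\varphi(t_0-\tau,X_\tau)\,d\tau,
$$
where $X$ solves \eqref{sde} with the present coefficients. Let $0\leq n\leq m$
and let $w$ be a smooth solution of $\partial_tw=L_0w+F$. By Leibniz's formula and
\eqref{root}, for $|\alpha|\leq n$ we have
$|[D^\alpha,L_0]w|^2\leq N(V_n(w)+Z_n(w))$. Hence
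$$
(\partial_t-L_0-c)V_n(w)+\tfrac12Z_n(w)\leq NV_n(w)+V_n(F).
$$
Applying It\^o's formula to $e^{N\tau}V_n(w)(t_0-\tau,X_\tau)$, we get
\begin{equation}\label{bernstein}
\sup_{H_T}V_n(w)+\cE(Z_n(w))\leq N\sup_{\bR^d}V_n(w)(0,\cdot)+N\cE(V_n(F)).
\end{equation}
The derivatives of the highest order in $D^\alpha L^{(i)}w$ have the form
$q_\la\pl D^\beta w$ with $|\beta|=|\alpha|+i+1$. Therefore
$$
V_n(L^{(i)}w)\leq N\big(V_{n+i+1}(w)+Z_{n+i+1}(w)\big).
$$
For $i\geq1$ we have $(m-2j)+i+1\leq m-2(j-i)$. So \eqref{recursion},
\eqref{bernstein}, and induction on $j$ give
$$
\sup_{H_T}V_{m-2j}(u^{(j)})+\cE(Z_{m-2j}(u^{(j)}))\leq N,\qquad0\leq j\leq m/2.
$$
It remains to take $j=m/2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm expansion}]
Put $w_h^1=u_h^1$ and $w_h^\eps=u_h^\eps-u_h^{2\eps}$ for $\eps<1$. We first show that
\begin{equation}\label{pieces}
w_h^\eps\in\sR_\eps(\eps^m).
\end{equation}
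For $\eps=1$ this is contained in Lemma \ref{lem regular}(i). For $\eps<1$ we have
$w_h^\eps(0,\cdot)=g^\eps-g^{2\eps}$ and
$$
\partial_tw_h^\eps=L_h^\eps w_h^\eps+(L_h^\eps-L_h^{2\eps})u_h^{2\eps}
+f^\eps-f^{2\eps}.
$$
By \eqref{mollifier} the differences of the data are in $\sR_\eps(\eps^m)$, and the
differences of the coefficients are in $\sR_\eps(\eps^{m\vee2})$. By
\eqref{L first}, the latter multiply expressions $\cA D^\beta u_h^{2\eps}$ with
$|\beta|\leq2$, which are in $\sR_\eps(\eps^{-(2-m)_+})$ by Lemma
\ref{lem regular}(i). Since $m\vee2-(2-m)_+=m$, Lemma \ref{lem regular}(ii) gives
\eqref{pieces}.

Similarly, $u_h-u_h^\eps$ solves \eqref{equation} with initial value $g-g^\eps$ and
free term $(L_h-L_h^\eps)u_h^\eps+f-f^\eps$. Both are $O(\eps^m)$ by
\eqref{mollifier} and Lemma \ref{lem regular}(i), where for $h=0$ we use
\eqref{coefficients}. By \eqref{max},
\begin{equation}\label{tail}
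|u_h-u_h^\eps|\leq N\eps^m,\qquad0\leq h\leq h_1\eps^\gamma.
\end{equation}

The coefficients of $w_h^\eps$ are $u^{\eps,(j)}-u^{2\eps,(j)}$ for $\eps<1$. So
\eqref{pieces} and \eqref{coefficients} give
\begin{equation}\label{increments}
|u^{1,(j)}|\leq N,\qquad|u^{\eps,(j)}-u^{2\eps,(j)}|\leq N\eps^{m-\gamma j}.
\end{equation}
Hence for $j<s$ the uniform limits $u^{(j)}=\lim_{\eps\to0}u^{\eps,(j)}$ exist, and
\begin{equation}\label{limits}
|u^{(j)}|\leq N,\qquad|u^{(j)}-u^{\eps,(j)}|\leq N\eps^{m-\gamma j}.
\end{equation}
By \eqref{tail} with $h=0$, the limit for $j=0$ is $u_0$. Under (C) the operators
$L^{(i)}$ vanish for odd $i$. Then by \eqref{recursion} and induction
$u^{\eps,(j)}=0$ for odd $j$, and the same is true of $u^{(j)}$.

For $h\in(h_1,h_0]$ the estimates of $r_h$ follow from \eqref{max} and
\eqref{limits}. Let $h\leq h_1$, and let $\eta=\eta(h)$ be the smallest of our numbers
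$\eps$ for which $h\leq h_1\eps^\gamma$. Then $\eta^\gamma$ is comparable with $h$.
Apply \eqref{regular} with $n=\lfloor s\rfloor+1$ to each term of
$u_h^\eta=\sum_{\eps\geq\eta}w_h^\eps$. Since $m-\gamma n<0$,
$$
\Big|u_h^\eta-\sum_{0\leq j\leq s}h^ju^{\eta,(j)}\Big|
\leq Nh^n\sum_{\eps\geq\eta}\eps^{m-\gamma n}\leq Nh^n\eta^{m-\gamma n}\leq Nh^s.
$$
Together with \eqref{tail} and \eqref{limits} this yields
\begin{equation}\label{final}
\Big|u_h-\sum_{0\leq j<s}h^ju^{(j)}-h^sz^{\eta(h)}\Big|\leq Nh^s,
\end{equation}
where $z^\eps=u^{\eps,(s)}$ if $s$ is an integer and $z^\eps=0$ otherwise. By
\eqref{increments},
\begin{equation}\label{slow}
|z^1|\leq N,\qquad|z^\eps-z^{2\eps}|\leq N.
\end{equation}
Thus $|z^{\eta(h)}|\leq N(1+|\log h|)$. In cases (ii) and (iii) we have $z^\eps=0$.
In case (i) we have $|z^\eps|\leq N$ by Lemma \ref{lem bernstein}. The theorem is
proved.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm acceleration}]
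By \eqref{max} we may assume that $h\leq h_1$. Write \eqref{final} for each of the
mesh-sizes $2^{-i}h$ and form the combination $\bar u_h$. Every term with
$1\leq j<s$ disappears, either by \eqref{cancel} or because $u^{(j)}=0$. Hence
$$
|\bar u_h-u^{(0)}|\leq Nh^s
+h^s\Big|\sum_{i=0}^kb_i2^{-is}z^{\eta(2^{-i}h)}\Big|.
$$
In cases (i)--(iii) of Theorem \ref{thm expansion} the functions $z^\eps$ are
uniformly bounded, and we are done. Otherwise $s$ is an integer and \eqref{cancel}
holds for $j=s$. The last sum then equals
$$
\sum_{i=0}^kb_i2^{-is}\big(z^{\eta(2^{-i}h)}-z^{\eta(h)}\big).
$$
Since $\gamma\geq1$, the number $\eta(h/2)$ is either $\eta(h)$ or $\eta(h)/2$.
So this sum is bounded by \eqref{slow}, and \eqref{rate} follows.
\end{proof}

\mysection{Proof of Theorem \ref{thm optimal}}\label{sec optimal}

Let $\Lambda=\{\pm e_1\}$, where $e_1=(1,0)$, and let $c=0$. For each small $h$ we will
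find $\xi$, comparable with $h^{-1/\gamma}$, such that for $g(x)=e^{i\xi x_1}$
\begin{equation}\label{lower}
\sup_{H_T}|\bar u_h-u^{(0)}|\geq\tfrac12e^{-T}.
\end{equation}
This is enough. Indeed, $\|g\|_m\leq Nh^{-m/\gamma}$. Passing to the real or imaginary
part of $g$, we see that the norms of the linear maps
$g\mapsto h^{-s'}(\bar u_h-u^{(0)})$, from $\frB^m$ to the space of bounded functions,
tend to infinity as $h\downarrow0$. The uniform boundedness principle then gives the
theorem.

For $\gamma=1$ take $q_{\pm e_1}=1$, $p_{\pm e_1}=0$, and $\xi=2^{k+1}\pi/h$. Then
$u_{2^{-j}h}=g$ for $j=0,\dots,k$, so that $\bar u_h=g$. On the other hand,
$u^{(0)}(T,\cdot)=e^{-T\xi^2}g$, and \eqref{lower} holds for small $h$.

For $\gamma>1$ put $\vartheta(x)=\exp(-x_2^{-2})$, with $\vartheta=0$ when $x_2=0$, and
take
$$
q_{\pm e_1}=\vartheta^2,\qquad p_{e_1}=\vartheta^{2-\gamma},\qquad p_{-e_1}=0,
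$$
where $p_{e_1}\equiv1$ if $\gamma=2$. These coefficients have the required properties,
and $x_2$ enters the equations only as a parameter. Let $\xi=(R/h)^{1/\gamma}$, with $R>0$
to be chosen. For small $h$ there is a point $x$ at which $\vartheta(x)=1/\xi$. At this
point $|u^{(0)}(T,x)|=e^{-T}$, while for $h'=2^{-j}h$
$$
|u_{h'}(T,x)|\leq\exp\Big(-T\xi^{\gamma-2}\,\frac{1-\cos h'\xi}{h'}\Big).
$$
As $h\downarrow0$ we have $h'\xi\to0$ and $h'\xi^\gamma=2^{-j}R$, so the right-hand side
tends to $\exp(-2^{-j-1}TR)$. Choose $R$ so large that
$$
\sum_{j=0}^k|b_j|\exp(-2^{-j-1}TR)<\tfrac12e^{-T}.
$$
Then \eqref{lower} holds for small $h$, and the theorem is proved.

\begin{thebibliography}{mm}

\bibitem{BE} D. Bakry and M. \'Emery,
{\em Diffusions hypercontractives}, S\'eminaire de Probabilit\'es XIX,
Lecture Notes in Math., Vol. 1123, Springer, Berlin, 1985, 177--206.

\bibitem{BTW} P. Brenner, V. Thom\'ee, and L.B. Wahlbin,
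Besov spaces and applications to difference methods for initial value
problems, Lecture Notes in Math., Vol. 434, Springer, Berlin, 1975.

\bibitem{DK} H. Dong and N.V. Krylov,
{\em Rate of convergence of finite-difference approximations for degenerate
linear parabolic equations with $C^1$ and $C^2$ coefficients},
Electron. J. Differential Equations, Vol. 2005 (2005), No. 102, 1--25.

\bibitem{GG} M. Gerencs\'er and I. Gy\"ongy,
{\em Finite difference schemes for stochastic partial differential equations
in Sobolev spaces}, Appl. Math. Optim., Vol. 72 (2015), 77--100,
arXiv:1308.4614.

\bibitem{G} I. Gy\"ongy,
{\em On stochastic finite difference schemes},
Stoch. Partial Differ. Equ. Anal. Comput., Vol. 2 (2014), 539--583,
arXiv:1309.7610.

\bibitem{GK1} I. Gy\"ongy and N.V. Krylov,
{\em First derivatives estimates for finite-difference schemes},
Math. Comp., Vol. 78 (2009), 2019--2046.

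\bibitem{GK2} I. Gy\"ongy and N.V. Krylov,
{\em Higher order derivative estimates for finite-difference schemes for linear
elliptic and parabolic equations},
Methods Appl. Anal., Vol. 16 (2009), No. 2, 187--216.

\bibitem{GK3} I. Gy\"ongy and N.V. Krylov,
{\em Accelerated finite difference schemes for second order degenerate elliptic
and parabolic problems in the whole space},
Math. Comp., Vol. 80 (2011), 1431--1458, arXiv:0905.3299.

\bibitem{McK} H.P. McKean,
{\em Speed of approach to equilibrium for Kac's caricature of a Maxwellian gas},
Arch. Rational Mech. Anal., Vol. 21 (1966), 343--367.

\bibitem{Ol} O.A. Ole\u{\i}nik,
{\em On the smoothness of solutions of degenerating elliptic and parabolic
equations}, Dokl. Akad. Nauk SSSR, Vol. 163 (1965), 577--580 (in Russian).

\bibitem{PT} J. Peetre and V. Thom\'ee,
{\em On the rate of convergence for discrete initial-value problems},
Math. Scand., Vol. 21 (1967), 159--176.

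\bibitem{R} L.F. Richardson,
{\em The approximate arithmetical solution by finite differences of physical
problems involving differential equations},
Philos. Trans. Roy. Soc. London, Ser. A, Vol. 210 (1910), 307--357.

\end{thebibliography}
\end{document}
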